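\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tB}{\tilde B}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the CLT for spiked eigenvalues of a renormalized sample covariance matrix from several populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differences between population means produce spiked eigenvalues in the covariance matrix of a pooled sample. Li, Li and Zhu found the limiting distribution of these eigenvalues when $p/n\to c\in(0,\infty]$. This paper gives an elementary proof of their theorem, for a general covariance matrix, multiple spikes and entries with four moments. The observations are inserted one at a time along a path from the population matrix to the sample matrix, chosen so that the resolvent is nearly a martingale. One scalar equation, $\dot\kappa=\kappa^2$, then yields both the critical threshold and the limiting covariance. The argument is the same for finite and infinite $c$, and it uses neither a local law nor a prior bound on extreme eigenvalues. The phase transition follows as well.
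\end{abstract}

\section{Introduction}

Let a sample of size $n=n_1+\dots+n_\tau$ be drawn from a fixed number $\tau\ge2$ of populations in $\R^p$,
\[
x_{ij}=\mu_i+\Sigma_0^{1/2}z_{ij},\qquad 1\le i\le\tau,\quad 1\le j\le n_i,
\]
where the coordinates of the vectors $z_{ij}$ are i.i.d.\ and standardized. Write $X$ for the $p\times n$ data matrix, $\Phi=I_n-\mathbf 1\mathbf 1^\top/n$, and
\[
c_n=\frac pn,\quad k_{ni}=\frac{n_i}n,\quad a_p=\frac{\tr\Sigma_0}p,\quad b_p=\frac{\tr\Sigma_0^2}p,\quad s_n=\sqrt{c_nb_p}.
\]
The sample covariance matrix and its renormalization are
\[
S_n=\frac1nX\Phi X^\top,\qquad A_n=\frac1{s_n}\Big(\frac1n\Phi X^\top X\Phi-c_na_p\Phi\Big).
\]
Neither changes under a common translation of the means, so we assume $\sum_in_i\mu_i=0$. The population counterpart of $A_n$ is
\[
\Sigma_x=\frac{\Sigma_0+\Sigma_\mu}{s_n},\qquad \Sigma_\mu=U_nU_n^\top,\qquad U_n=\big(\sqrt{k_{n1}}\,\mu_1,\dots,\sqrt{k_{n\tau}}\,\mu_\tau\big).
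\]
Since $\Sigma_\mu$ has rank at most $\tau-1$, up to $\tau-1$ eigenvalues of $A_n$ may separate from the rest.

When $p$ and $n$ are comparable, the limits of these eigenvalues were found in \cite{Liu}, and a central limit theorem (CLT) for Gaussian data in \cite{LZ}. Lin, Pan, Zhao and Zhou \cite{Lin} treated general low-rank signals by local laws and cumulant expansions, assuming simple spikes and moments of all orders. When $p\gg n$, first-order results for the related spiked population model are given in \cite{Jing,Seo}.

For the present model, Li, Li and Zhu \cite{LLZ} proved a CLT over the whole range $p/n\to c\in(0,\infty]$. Their proof rests on a joint CLT for three families of sesquilinear forms in the resolvent of the within-group covariance matrix. That result requires a truncation, a martingale decomposition of the full resolvent, and moment bounds designed for $p\gg n$, with the details in a supplement. The spikes are separated from the bulk by means of outside results, among them \cite{Liu,Jing}.

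We prove the CLT of \cite{LLZ} without these ingredients. Apart from linear algebra, we use only the inequalities of Doob, Burkholder and Gronwall, and the martingale CLT. We also recover the phase transition of \cite{LLZ}. There, and only there, we quote the classical limiting spectral distribution and Talagrand's inequality.

The idea is easiest to describe if the centering $\Phi$ is ignored. Number the observations $x_1,\dots,x_n$ and consider
\[
\frac1n\sum_{j\le m}x_jx_j^\top+\frac\beta n\sum_{j>m}\E x_jx_j^\top,\qquad 0\le m\le n.
\]
This path leads from $\beta(\Sigma_0+\Sigma_\mu)$ to the sample matrix. For the right constant $\beta$, a spike has no drift along it. Each step is a Sherman--Morrison update involving only the past and one new observation, so conditional variances can be read off directly. They are governed by the normalized squared Frobenius norm $\kappa$ of the resolvent, which follows $\dot\kappa=\kappa^2$ in the time $m/n$. The solution survives until time $1$ exactly when $\kappa(0)<1$, and this is the condition for a distant spike.

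The closest earlier use of such a path that we know is by Cheng and Montanari \cite{CM}. They obtain deterministic equivalents for ridge regression from it, at a negative spectral parameter, where invertibility is automatic. Controlling extreme eigenvalues through rank-one updates is the barrier method of \cite{BSS,SV}, made asymptotically sharp by Chafa\"i and Tikhomirov \cite{CT}. The method of characteristics \cite{vSW} is a continuous-time analogue, and the reduction to a matrix of fixed size is standard \cite{BY,BGN}. What we add is a way to run the path to the right of the bulk and to extract the fluctuations from it.

Section~\ref{sec:main} states the results on the spikes and two theorems about the path. Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

The $i$th largest eigenvalue of $M$ is $\lambda_i(M)$. The spectral, Frobenius and trace norms are $\|M\|$, $\|M\|_F$ and $\|M\|_1$. The letter $C$ denotes constants independent of $n$.

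\begin{assumption}\label{a1}
The coordinates of the $z_{ij}$ are i.i.d.\ from a fixed law with mean $0$, variance $1$, third moment $v_3$ and fourth moment $v_4<\infty$.
\end{assumption}

\begin{assumption}\label{a2}
As $n\to\infty$, $c_n\to c\in(0,\infty]$ and $k_{ni}\to k_i\in(0,1)$.
\end{assumption}

\begin{assumption}\label{a3}
The empirical spectral distribution $H_p$ of $\Sigma_0$ converges weakly to some $H\ne\delta_0$, and $\|\Sigma_0\|\to t_+=\max\operatorname{supp}H<\infty$.
\end{assumption}

\begin{assumption}\label{a4}
The set $\{1,\dots,\tau-1\}$ splits into consecutive blocks $\mathcal I_k$ of fixed sizes $m_k$ such that $\lambda_i(\Sigma_x)=\alpha_{nk}+o(n^{-1/2})$ for $i\in\mathcal I_k$. Here $\alpha_{nk}\to\alpha_k$, and the limits $\alpha_k$ are finite and distinct.
\end{assumption}

Let $b=\int t^2dH(t)$ and $s=\sqrt{cb}\in(0,\infty]$. For $\alpha>t_+/s$ put
\[
\phi_n(\alpha)=\alpha+\frac1{b_p}\int\frac{t^2\,dH_p(t)}{\alpha-t/s_n},\qquad
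\phi(\alpha)=\alpha+\frac1b\int\frac{t^2\,dH(t)}{\alpha-t/s}.
\]
Then $\phi_n\to\phi$ and $\phi_n'\to\phi'$ locally uniformly, and $\phi$ is positive and strictly convex. Set
\[
\mathfrak a=\inf\{\alpha>t_+/s:\phi'(\alpha)>0\},\qquad \mathfrak b=\phi(\mathfrak a+).
\]
Thus $\mathfrak a$ is the zero of $\phi'$ in $(t_+/s,\infty)$ whenever there is one. For $c=\infty$ we have $\phi(\alpha)=\alpha+1/\alpha$, $\mathfrak a=1$ and $\mathfrak b=2$.

\subsection{First-order convergence}

\begin{theorem}[Phase transition]\label{th:phase}
Let Assumptions \ref{a1}--\ref{a4} hold and let $i\in\mathcal I_k$. In probability,
\[
\lambda_i(A_n)\to\phi(\alpha_k)\quad\text{if }\alpha_k>\mathfrak a,\qquad\qquad
\lambda_i(A_n)\to\mathfrak b\quad\text{if }\alpha_k\le\mathfrak a.
\]
The convergence is almost sure if the coordinates have all moments and $p=O(n^t)$ for some $t$.
\end{theorem}

\subsection{CLT for distant spiked eigenvalues}

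Fix a block with $\alpha_k>\mathfrak a$, and let
\[
\Lambda_{nk}=\sqrt n\,\big(\lambda_i(A_n)-\phi_n(\alpha_{nk})\big)_{i\in\mathcal I_k}.
\]
Its limit is described in terms of
\[
R(\alpha)=(s_n\alpha I-\Sigma_0)^{-1},\qquad V_n(\alpha)=-U_n^\top R(\alpha)U_n,\qquad Y_n(\alpha)=\Sigma_0^{1/2}R(\alpha)U_n.
\]
On compact subsets of $(t_+/s,\infty)$ we have $\|R(\alpha)\|\le C/s_n$, and $\|U_n\|^2\le s_n\|\Sigma_x\|\le Cs_n$. Hence $V_n$, $Y_n$ and their first two derivatives in $\alpha$ are bounded there.

\begin{assumption}\label{a5}
The limits $V=\lim V_n(\alpha_k)$ and $V'=\lim V_n'(\alpha_k)$ exist. If $v_4\ne3$, so do the limits $\rho_{ijlt}=\lim\sum_{q\le p}Y_{qi}Y_{qj}Y_{ql}Y_{qt}$, where $Y=Y_n(\alpha_k)$.
\end{assumption}

Put $\theta=\lim Y^\top Y=V+\alpha_kV'$. By Lemma~\ref{le:count} below, $\ker(V+I)$ has dimension $m_k$. Let the columns of $Q_k$ be an orthonormal basis of it, and let
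\[
G=(Q_k^\top V'Q_k)^{-1}=\alpha_k(I+Q_k^\top\theta Q_k)^{-1}.
\]

\begin{theorem}\label{th:clt}
Let Assumptions \ref{a1}--\ref{a5} hold with $\alpha_k>\mathfrak a$. Then $\Lambda_{nk}$ converges in law to the ordered eigenvalues of
\[
\sqrt{\phi'(\alpha_k)}\;Q_k^\top WQ_k\,G,
\]
where $W$ is a centered symmetric Gaussian matrix of order $\tau$ with
\begin{equation}\label{eq:W}
\begin{split}
\Cov(W_{ij},W_{lt})={}&(I+\theta)_{il}(I+\theta)_{jt}+(I+\theta)_{it}(I+\theta)_{jl}\\
&+\phi'(\alpha_k)\big\{(v_4-3)\rho_{ijlt}-I_{il}I_{jt}-I_{it}I_{jl}\big\}.
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}\label{co:inf}
Let Assumptions \ref{a1}--\ref{a4} hold with $c=\infty$ and $\alpha_k>1$. Then $\Lambda_{nk}$ converges in law to the ordered eigenvalues of $(1-\alpha_k^{-2})^{1/2}W_0$. Here $W_0$ is symmetric of order $m_k$, with independent entries that are $N(0,2)$ on the diagonal and $N(0,1)$ above it.
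\end{corollary}

\begin{remark}
Theorem~\ref{th:clt} and Corollary~\ref{co:inf} are Theorems 4.3 and 2.3 of \cite{LLZ}, and Theorem~\ref{th:phase} contains their Theorems 2.2 and 4.2. Formula \eqref{eq:W} combines the seven covariance formulas listed there. The means are not centered in \cite{LLZ}. Centering replaces $U_n$ by $U_nN_n$, where $N_n\to N$ is their projection matrix, and this leaves the limit law unchanged because $NQ_k=Q_k$. Their minus sign is immaterial since $-W$ and $W$ have the same law. The CLT does not need their condition $p\asymp n^t$, their Assumption~5, or the third-order limits in their Assumption~7.
\end{remark}

\subsection{Asymptotic properties of the interpolating path}\label{sec:path}

List the observations $x_{ij}$ in increasing order of $j/n_i$, and rename them $x_1,\dots,x_n$. Among the first $m$, population $i$ then occurs $mk_{ni}+O(1)$ times. If $x_j$ comes from population $i$, let $h_j\in\R^\tau$ be the $i$th coordinate vector divided by $\sqrt{k_{ni}}$. With the unit vector $\bar h=(\sqrt{k_{ni}})_{i\le\tau}$, we have $U_n\bar h=0$ and
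\begin{equation}\label{eq:h}
\sum_{j\le m}(h_j-\bar h)=O(1),\qquad \sum_{j\le m}(h_jh_j^\top-I)=O(1).
\end{equation}
Both sums vanish at $m=n$. Define
\[
w_j=\begin{pmatrix}z_j\\h_j\end{pmatrix},\quad
P_j=\E w_jw_j^\top=\diag(I_p,h_jh_j^\top),\quad
\Gamma=\begin{pmatrix}\Sigma_0^{1/2}&U_n\\0&\bar h^\top\end{pmatrix},\quad
E=\begin{pmatrix}0\\I_\tau\end{pmatrix}.
\]
Then $\Gamma w_j$ is $x_j$ followed by a coordinate equal to $1$. The extra coordinate will account for $\Phi$.

Call a sequence $\alpha=\alpha(n)$ \emph{admissible} if it has a finite limit larger than $\mathfrak a$. For such $\alpha$ let $\beta=1+n^{-1}\tr\Sigma_0R(\alpha)$, and define the path
\[
K_0=\diag(s_n\alpha I-\Sigma_0,\,1),\qquad
K_j=K_{j-1}+\frac1n\Gamma\big(P_j-\beta^{-1}w_jw_j^\top\big)\Gamma^\top .
\]
We study $B_j=\Gamma^\top K_j^{-1}\Gamma$ and its $\tau\times\tau$ corner $T_j=E^\top B_jE$. At the start,
\[
B_0=\begin{pmatrix}\Sigma_0R(\alpha)&Y_n(\alpha)\\Y_n(\alpha)^\top&T_0\end{pmatrix},\qquad T_0=\bar h\bar h^\top-V_n(\alpha),\qquad T_0\bar h=\bar h,
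\]
and therefore
\begin{equation}\label{eq:B0}
\|B_0\|\le C,\qquad \tr B_0=n(\beta-1)+O(1),\qquad n^{-1}\|B_0\|_F^2=1-\phi_n'(\alpha)+O(n^{-1}).
\end{equation}
A prime on an object built from the path refers to a second admissible sequence $\alpha'$, possibly equal to $\alpha$. By \eqref{eq:B0} and the Cauchy--Schwarz inequality, $\kappa_0=n^{-1}\tr B_0B_0'$ stays in a compact subset of $[0,1)$.

\begin{theorem}\label{th:path1}
Under Assumptions \ref{a1}--\ref{a4}, the matrices $K_0,\dots,K_n$ are all positive definite with probability tending to one. Uniformly in $m\le n$,
\[
T_m=T_0+O_p(n^{-1/2}),\qquad E^\top B_mB_m'E=\frac{E^\top B_0B_0'E}{1-\kappa_0m/n}+o_p(1).
\]
\end{theorem}

\begin{theorem}\label{th:path2}
Under Assumptions \ref{a1}--\ref{a4}, take finitely many pairs $(\alpha,u)$, where $\alpha$ is admissible and $u=u(n)\in\R^\tau$ is deterministic, bounded and orthogonal to $\bar h$. Put $g_0=B_0Eu$. Suppose that
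\begin{equation}\label{eq:cov}
\frac{2(g_0^\top g_0')^2}{1-\kappa_0}-2(u^\top T_0T_0'u')^2+(v_4-3)\sum_{q\le p}(g_{0q}g_{0q}')^2
\end{equation}
converges for any two pairs $(\alpha,u)$, $(\alpha',u')$. Then the variables $\sqrt n\,u^\top(T_n-T_0)u$ converge jointly to centered Gaussian variables whose covariances are these limits.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first deduce the results on the spikes from Theorems \ref{th:path1} and \ref{th:path2}, and then prove those two theorems. Throughout, $n$ is large and $D=(I+\bar h\bar h^\top)^{1/2}$.

\begin{lemma}\label{le:count}
Let $\alpha$ be admissible and $1\le i\le\tau-1$.
\begin{itemize}
\item[(a)] If $K_n>0$, then $\lambda_i(A_n)>\phi_n(\alpha)$ if and only if $\lambda_{i+1}(DT_nD)>1$.
\item[(b)] We have $DT_0D=2\bar h\bar h^\top-V_n(\alpha)$. If $\lambda_i(\Sigma_x)-\alpha$ has a nonzero limit, then $\lambda_{i+1}(DT_0D)-1$ has the same sign and stays away from zero. If the former is $o(n^{-1/2})$, so is the latter.
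\end{itemize}
\end{lemma}

\begin{proof}
For $K>0$, the number of negative eigenvalues of $K-MM^\top$ is the number of eigenvalues of $M^\top K^{-1}M$ above $1$. We apply this twice.

(a) Let $\bar x$ be the sample mean. Since $\sum_jP_j=nI$ and $\Gamma\Gamma^\top=\diag(\Sigma_0+\Sigma_\mu,1)$,
\[
K_n-(\Gamma ED)(\Gamma ED)^\top=\begin{pmatrix}s_n\alpha I&0\\0&0\end{pmatrix}-\frac1\beta\begin{pmatrix}S_n+\bar x\bar x^\top&\bar x\\\bar x^\top&1\end{pmatrix}.
\]
The last diagonal entry is negative, and its Schur complement is $s_n\alpha I-S_n/\beta$. So $DT_nD$ has one more eigenvalue above $1$ than $S_n$ has above $s_n\alpha\beta=c_na_p+s_n\phi_n(\alpha)$. As $\phi_n(\alpha)>0$, the latter eigenvalues correspond to those of $A_n$ above $\phi_n(\alpha)$.

(b) The formula holds because $V_n\bar h=0$. Thus $DT_0D$ has the eigenvalues $2$ and $\ell_i(\alpha)=\lambda_i(-V_n(\alpha))$, $i\le\tau-1$, and it suffices to prove the claims for $\ell_i(\alpha)-1$. With $K=R(\alpha)^{-1}$ and $M=U_n$, we see that $\ell_i(\alpha)>1$ if and only if $\lambda_i(\Sigma_x)>\alpha$. For $\alpha<\alpha'$ in a compact subset of $(t_+/s,\infty)$,
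\[
\{1-C(\alpha'-\alpha)\}R(\alpha)\le R(\alpha')\le(\alpha/\alpha')R(\alpha).
\]
The function $\ell_i$ inherits both inequalities, and the claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{th:phase}}

Fix $\alpha>\mathfrak a$. By Theorem~\ref{th:path1} and Lemma~\ref{le:count}, $\PP(\lambda_i(A_n)>\phi_n(\alpha))$ tends to $1$ if $\alpha<\alpha_k$, and to $0$ if $\alpha>\alpha_k$. This proves the first limit and the upper bound in the second.

For the lower bound, let $Z=(z_1,\dots,z_n)$. The empirical spectral distribution of $(Z^\top\Sigma_0Z-pa_pI)/(ns_n)$ converges almost surely to a law whose support has right end point $\mathfrak b$. See \cite{Sil,SC} for $c<\infty$, and \cite{WP} for $c=\infty$, where the law is the semicircle. This matrix differs from $A_n$ by a matrix of bounded rank, so $\liminf\lambda_i(A_n)\ge\mathfrak b$.

Now assume all moments and $p=O(n^t)$. Let $\varsigma_i$ be the $i$th singular value of $X\Phi$. For $\lambda>0$, the relation $\lambda_i(A_n)\to\lambda$ is equivalent to $\varsigma_i=(pa_p+ns_n\lambda)^{1/2}+o(\sqrt n)$. Given the convergence in probability, it is enough to show that almost surely $\varsigma_i$ is within $o(\sqrt n)$ of some deterministic sequence. Replace by zero the entries of $Z$ exceeding $n^{1/4}$ in modulus. The probabilities that this changes $Z$ are summable. Each sum $\varsigma_1+\dots+\varsigma_i$ is a convex $C$-Lipschitz function of $Z$. By Talagrand's inequality \cite{Tal}, a convex $1$-Lipschitz function of independent variables bounded by $a$ deviates from its median by $y$ or more with probability at most $4e^{-y^2/(16a^2)}$. Take $a=n^{1/4}$ and $y=\varepsilon\sqrt n$, and apply the Borel--Cantelli lemma. \qed

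\subsection{Proofs of Theorem \ref{th:clt} and Corollary \ref{co:inf}}

At $\alpha=\alpha_{nk}$, Lemma~\ref{le:count}(b) shows that the eigenvalues $\lambda_{i+1}(DT_0D)$, $i\in\mathcal I_k$, are $1+o(n^{-1/2})$, while all others stay away from $1$. Let $Q$ be a matrix of corresponding orthonormal eigenvectors. They are orthogonal to $\bar h$, so $DQ=Q$. The asserted limit law does not depend on the choice of the basis $Q_k$. Passing to subsequences, we may therefore assume $Q\to Q_k$.

Fix $y_1,\dots,y_{m_k}\in\R$. Define $\alpha^{(\ell)}=\alpha_{nk}+(y_\ell+o(1))/\sqrt n$ by
\[
\phi_n(\alpha^{(\ell)})=\phi_n(\alpha_{nk})+\phi'(\alpha_k)y_\ell/\sqrt n,
\]
and let $T_j^{(\ell)}$ be the corners for this parameter. Apply Theorem~\ref{th:path2} to vectors $u=Qa$ with $a$ fixed. For any two of these parameters,
\[
T_0u=u+o(1),\qquad g_0^\top g_0'=u^\top(I+\theta)u'+o(1),\qquad 1-\kappa_0\to\phi'(\alpha_k).
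\]
So \eqref{eq:cov} equals $\Cov(u^\top Wu,u'^\top Wu')/\phi'(\alpha_k)+o(1)$, whichever two parameters are used. By polarization, the $m_k$ matrices $\sqrt n\,Q^\top(T_n^{(\ell)}-T_0^{(\ell)})Q$ converge jointly to one and the same matrix $\mathcal W=Q_k^\top WQ_k/\sqrt{\phi'(\alpha_k)}$.

Next, $T_0^{(\ell)}$ differs from the value of $T_0$ at $\alpha_{nk}$ by $-(y_\ell V'+o(1))/\sqrt n$, and $T_n^{(\ell)}-T_0^{(\ell)}=O_p(n^{-1/2})$. Let $i$ be the $\ell$th element of $\mathcal I_k$. First-order perturbation theory for an isolated cluster of eigenvalues, whose remainder is quadratic in the perturbation, gives jointly in $\ell$
\[
\sqrt n\,\big\{\lambda_{i+1}(DT_n^{(\ell)}D)-1\big\}\xrightarrow{d}\lambda_\ell(\mathcal W-y_\ell G^{-1}).
\]
By Sylvester's law of inertia, the right side has the sign of $\lambda_\ell(\mathcal WG)-y_\ell$. If no $y_\ell$ is an atom of $\lambda_\ell(\mathcal WG)$, Lemma~\ref{le:count}(a) now yields
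\[
\PP\big((\Lambda_{nk})_\ell\le\phi'(\alpha_k)y_\ell\text{ for all }\ell\big)\to\PP\big(\lambda_\ell(\mathcal WG)\le y_\ell\text{ for all }\ell\big).
\]
This proves Theorem~\ref{th:clt}.

If $c=\infty$, then $\|Y_n\|^2\le C/s_n\to0$. Every subsequence has a further subsequence along which Assumption~\ref{a5} holds, with $\theta=0$, $\rho=0$, $G=\alpha_kI$ and $\phi'(\alpha_k)=1-\alpha_k^{-2}$. By \eqref{eq:W}, $\alpha_kQ_k^\top WQ_k$ has the law of $W_0$. This gives Corollary~\ref{co:inf}. \qed

\subsection{Proof of Theorem \ref{th:path1}}

When discussing step $j$ we write $w=w_j$, $P=P_j$, $B=B_{j-1}$, and $\qf M=w^\top Mw-\tr MP$.

\begin{lemma}\label{le:qf}
The variables $\qf M^2$, over all $n$, $j$ and deterministic $M$ with $\|M\|_F\le1$, are uniformly integrable. In particular,
\[
\|\qf M\|_{L^2}\le C\|M\|_F,\qquad \|w^\top Mw\|_{L^2}\le C\|M\|_1 .
\]
\end{lemma}

\begin{proof}
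Let $\zeta_1,\dots,\zeta_p$ be the coordinates of $z_j$. Then
\[
\qf M=\sum_{q\le p}M_{qq}(\zeta_q^2-1)+\sum_{q\le p}\zeta_q\Big(a_q+\sum_{l<q}(M_{ql}+M_{lq})\zeta_l\Big),\qquad \|a\|\le C.
\]
Burkholder's inequality gives $\|\sum d_q\|_{L^4}^2\le C\sum\|d_q\|_{L^4}^2$ for martingale differences. Used twice, it bounds the second sum in $L^4$. Split $\zeta_q^2-1$ into a bounded centered variable and a centered variable of $L^2$ norm at most $\varepsilon$. This splits the first sum into a part bounded in $L^4$ and a part of $L^2$ norm at most $\varepsilon$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\medskip\noindent\textbf{Step 1. The recursion.}
Put $r=n^{2/5}$ and
\[
J=(I+PB/n)^{-1},\qquad \tB=BJ,\qquad \delta=n^{-1}w^\top\tB w-(\beta-1).
\]
If $K_{j-1}>0$, the resolvent identity gives $\tB=\Gamma^\top(K_{j-1}+\Gamma P\Gamma^\top/n)^{-1}\Gamma$. If also $\delta<1$, then $K_j>0$, and the Sherman--Morrison formula gives
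\begin{equation}\label{eq:rec}
B_j=\tB+\frac\gamma n\tB ww^\top\tB
\end{equation}
with $\gamma=1/(1-\delta)$. From now on we \emph{define} $B_j$ by \eqref{eq:rec}, taking $\gamma=1/(1-\delta)$ on
\[
\Omega_j=\big\{|\delta|\le1/2,\ \|\tB w\|^2\le nr\big\}
\]
and $\gamma=0$ elsewhere. If all the $\Omega_j$ occur, then all the $K_j$ are positive definite and the two definitions agree.

For any $B\ge0$, the matrix $\tB$ is symmetric, $0\le\tB\le B$, and
\begin{equation}\label{eq:shift}
B-\tB=\frac1nBJPB=\frac1n\tB P\tB+\frac1{n^2}\tB PBP\tB .
\end{equation}
Hence every $B_j$ is positive semidefinite, and
\begin{equation}\label{eq:Delta}
\Delta_j:=B_j-B=\frac1nB\,\Xi_jB,\qquad \Xi_j=\gamma Jww^\top J^\top-JP.
\end{equation}

Fix finitely many admissible parameters. Let $\|B\|_*^2=n^{-1}\|B\|_F^2+\|BE\|_F^2$. By \eqref{eq:B0}, there is a constant $L$ exceeding $1+\|B_0\|_*^2/(1-n^{-1}\|B_0\|_F^2)$ for each parameter. Let $\sigma$ be the first $m$ at which one of the conditions
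\begin{equation}\label{eq:stop}
|\tr B_m-\tr B_0|\le\sqrt n,\qquad \tr B_m^3\le r^3,\qquad \|B_m\|_*^2\le L
\end{equation}
fails for some parameter, and let $\sigma=n$ if there is none. They hold at $m=0$.

In what follows $j\le m\le\sigma$. Thus $B=B_{j-1}$ satisfies \eqref{eq:stop}, so that
\[
\|B\|\le r=o(\sqrt n),\qquad \tr B^4\le r^4,\qquad \|J-I\|\le Cr/n .
\]
The symbols $\E_j$, $\PP_j$, $L^1$ and $L^2$ refer to integration over $w_j$ alone. The bounds $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform in $j$, while $O_p(\cdot)$ and $o_p(\cdot)$ are uniform in $m$.

\medskip\noindent\textbf{Step 2. A single increment.}
By \eqref{eq:B0}, \eqref{eq:shift} and $\|B\|_*^2\le L$,
\begin{equation}\label{eq:delta}
n\delta=\qf{\tB}+\tr B-\tr B_0+O(1),
\end{equation}
where the last term does not depend on $w$. So $n\delta^2$ is uniformly integrable by Lemma~\ref{le:qf}, and $\PP_j(|\delta|>1/2)=o(1/n)$. The variable $\|\tB w\|^2$ has mean $O(n)$ and variance $O(r^4)$, so it exceeds $nr$ with probability $O(r^2/n^2)$. Moreover, $|\gamma-1-\delta|$ is at most $2\delta^2$ on $\Omega_j$ and at most $1+|\delta|$ elsewhere. Using uniform integrability once more, we obtain
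\begin{equation}\label{eq:gamma}
\PP_j(\Omega_j^c)=o(n^{-1}),\qquad \|\gamma-1-\delta\|_{L^2}=o(n^{-1/2}),\qquad \|\gamma-1\|_{L^2}=O(n^{-1/2}).
\end{equation}

Let $M=M_j$ depend only on $w_1,\dots,w_{j-1}$, with $\|M\|_1\le C$. Replacing $J$ by $I$ gives
\[
\tr M\Xi_j=\qf M+(\gamma-1)w^\top Mw+O_{L^2}(r/n).
\]
Here $(w^\top Mw)^2$ is uniformly integrable, while $\gamma-1$ is bounded and tends to zero in probability. Hence
\begin{equation}\label{eq:mart}
\tr M\Xi_j=\qf M+o_{L^2}(1).
\end{equation}
For the mean, replace $\gamma-1$ by $\delta$ using \eqref{eq:gamma}. Then \eqref{eq:delta} and $\|B-\tB\|_F=o(1)$ give
\begin{equation}\label{eq:drift}
\E_j\tr M\Xi_j=\frac1n\Big\{(\tr B-\tr B_0)\tr MP+\E_j\qf B\qf M\Big\}+o(n^{-1/2}).
\end{equation}
In particular the mean is $O(n^{-1/2})$ and the second moment is $O(1)$. By Doob's inequality,
\begin{equation}\label{eq:sum}
\sum_{j\le m}\tr M_j\Xi_j=O_p(\sqrt n).
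\end{equation}
Since $\|BE\|_F\le C$, \eqref{eq:Delta} and \eqref{eq:sum} show that $T_m=T_0+O_p(n^{-1/2})$.

\medskip\noindent\textbf{Step 3. The two traces.}
We have $\tr\Delta_j=\tr M\Xi_j$ with $M=B^2/n$, for which $\|M\|_1\le L$ and $\|M\|_F\le r^2/n=o(1)$. By \eqref{eq:mart} and \eqref{eq:drift}, this increment has second moment $o(1)$, and its mean is at most $C|\tr B-\tr B_0|/n+o(n^{-1/2})$ in modulus. The inequalities of Doob and Gronwall give
\begin{equation}\label{eq:tr1}
\tr B_m-\tr B_0=o_p(\sqrt n).
\end{equation}

Next put $\xi_l=w^\top\tB^lw/n$, so that $\|\xi_l\|_{L^2}\le C\tr B^l/n$. Expanding the cube and using \eqref{eq:shift},
\[
\tr B^3\ge\tr\tB^3+3\tr\tB^2(B-\tB)\ge\tr\tB^3+3\E_j\xi_4 .
\]
Cubing \eqref{eq:rec} therefore gives
\[
\E_j\tr B_j^3-\tr B^3\le3\E_j(\gamma-1)\xi_4+3\E_j\gamma^2\xi_2\xi_3+\E_j\gamma^3\xi_2^3 .
\]
The first two terms are at most $C\tr B^3/n$, by the Cauchy--Schwarz inequality, \eqref{eq:gamma} and $\tr B^4\le\sqrt n\tr B^3$. Since $\xi_2\le r$ on $\Omega_j$ and $\E_j\xi_2\le C$, the third is at most
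\[
C+Cr\,\E_j(\xi_2-\E_j\xi_2)^2\le C+Cr^5/n^2\le C.
\]
Gronwall's inequality, applied to $m\mapsto\E\tr B_{m\wedge\sigma}^3$, yields
\begin{equation}\label{eq:tr3}
\E\tr B_\sigma^3\le Cn=o(r^3).
\end{equation}

\medskip\noindent\textbf{Step 4. The equation $\dot\kappa=\kappa^2$.}
Let $F$ and $F'$ either both equal $n^{-1/2}I$ or both be columns of $E$. Then $\|BF\|_F\le C$. By \eqref{eq:rec}, \eqref{eq:shift} and Lemma~\ref{le:qf},
\begin{equation}\label{eq:DF}
\Big\|\Delta_jF-\frac\gamma n\tB ww^\top\tB F\Big\|_F\le\frac{Cr}n,\qquad \E_j\|\Delta_jF\|_F^2\le\frac Cn .
\end{equation}
In particular $\sum_{j\le\sigma}\|\Delta_j\|_*=O_p(\sqrt n)$. Suppose that $f=f(B,B')$ is bounded by $C$ and $C$-Lipschitz for $\|\cdot\|_*$ on the set $\|B\|_*^2,\|B'\|_*^2\le L$. Then summation by parts and \eqref{eq:h} give
\begin{equation}\label{eq:avg}
\frac1n\sum_{j\le m}f\cdot(h_j-\bar h)=o_p(1),\qquad \frac1n\sum_{j\le m}f\cdot(h_jh_j^\top-I)=o_p(1).
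\end{equation}

Set $\Theta_j=\tr F^\top B_jB_j'F'$, $\kappa_j=n^{-1}\tr B_jB_j'$ and $M=B'F'F^\top B$, so that $\|M\|_1\le L$. By \eqref{eq:Delta},
\[
\Theta_j-\Theta_{j-1}=\frac1n\tr BM\Xi_j+\frac1n\tr MB'\Xi_j'+\tr F^\top\Delta_j\Delta_j'F' .
\]
By \eqref{eq:sum}, the first two terms sum over $j$ to $O_p(r/\sqrt n)=o_p(1)$. By \eqref{eq:DF}, the last equals
\[
\frac{\gamma\gamma'}n\cdot\frac{w^\top\tB\tB'w}n\cdot w^\top J'^\top MJw+o_{L^1}(n^{-1})=\frac{\kappa_{j-1}}n\,w^\top Mw+o_{L^1}(n^{-1}).
\]
Here we used \eqref{eq:gamma} and the fact that $w^\top\tB\tB'w/n$ has mean $\kappa_{j-1}+o(1)$ and variance $O(r^2/n)$. Now write
\[
w^\top Mw=\Theta_{j-1}+\qf M+\tr\{E^\top ME(h_jh_j^\top-I)\}.
\]
After multiplication by $\kappa_{j-1}/n$ and summation, the second term is negligible by Doob's inequality, and the third by \eqref{eq:avg}. Thus
\[
\Theta_m=\Theta_0+\frac1n\sum_{j\le m}\kappa_{j-1}\Theta_{j-1}+o_p(1).
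\]
For $F=F'=n^{-1/2}I$ we have $\Theta_j=\kappa_j$, and this is the equation $\dot\kappa=\kappa^2$. Since $|\kappa_{j-1}|\le L$ and $\kappa_0$ stays away from $1$, Gronwall's inequality gives $\kappa_m=\kappa_0/(1-\kappa_0m/n)+o_p(1)$. A second application gives, for every choice of $F$ and $F'$,
\begin{equation}\label{eq:ric}
\Theta_m=\frac{\Theta_0}{1-\kappa_0m/n}+o_p(1).
\end{equation}

Taking $\alpha'=\alpha$ in \eqref{eq:ric} shows that $\|B_\sigma\|_*^2\le L-1+o_p(1)$. Together with \eqref{eq:tr1} and \eqref{eq:tr3}, this means that, with probability tending to one, \eqref{eq:stop} holds at $m=\sigma$, and so $\sigma=n$. By \eqref{eq:gamma}, all the $\Omega_j$ occur with probability tending to one as well. The theorem follows from Step 2 and \eqref{eq:ric}. \qed

\subsection{Proof of Theorem \ref{th:path2}}

We keep the notation above, and all sums over $j$ stop at $\sigma$. Put $g_j=B_jEu$ and $g=g_{j-1}$. Let $y$ consist of the first $p$ coordinates of $g$, and let $\nu=h_j^\top T_{j-1}u$, so that $g^\top w=y^\top z_j+\nu$. Recall that $T_{j-1}=T_0+o_p(1)$ and $\bar h^\top T_0u=\bar h^\top u=0$. For $f$ as in \eqref{eq:avg}, it follows that
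\begin{equation}\label{eq:nu}
\frac1n\sum_jf\nu=o_p(1),\qquad \frac1n\sum_jf\cdot(\nu\nu'-\omega)=o_p(1),\qquad\text{where }\omega=u^\top T_0T_0'u' .
\end{equation}
We also need the following identity for $z=z_j$ and symmetric $M,M'$, obtained by expanding the products:
\begin{equation}\label{eq:covqf}
\begin{split}
\Cov(z^\top Mz+a^\top z,\ z^\top M'z+a'^\top z)={}&2\tr MM'+a^\top a'+(v_4-3)\sum_qM_{qq}M'_{qq}\\
&+v_3\sum_q(M_{qq}a_q'+M'_{qq}a_q).
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 1. The drift vanishes.}
By \eqref{eq:Delta}, $\sqrt n\,u^\top(T_\sigma-T_0)u=n^{-1/2}\sum_j\tr gg^\top\Xi_j$. Apply \eqref{eq:mart} to the martingale part, and \eqref{eq:drift} and \eqref{eq:tr1} to the conditional means. This gives
\begin{equation}\label{eq:split}
\sqrt n\,u^\top(T_\sigma-T_0)u=\frac1{\sqrt n}\sum_j\qf{gg^\top}+\frac1{n^{3/2}}\sum_j\E_j\qf B\qf{gg^\top}+o_p(1).
\end{equation}
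By \eqref{eq:covqf}, $\E_j\qf B\qf{gg^\top}=2v_3\nu\sum_{q\le p}B_{qq}y_q+O(r)$. So the second term of \eqref{eq:split} is $o_p(1)$, by \eqref{eq:nu} with $f=n^{-1/2}\sum_{q\le p}B_{qq}y_q$.

\medskip\noindent\textbf{Step 2. The vector $g_j$ is nearly constant in $\ell^4$.}
Let $\psi(g)=\|g-g_0\|_{\ell^4}^4$. For $j<\sigma$ both $g_{j-1}$ and $g_j$ are bounded in Euclidean norm, so Taylor's formula gives
\[
\psi(g_j)-\psi(g)\le\frac1n\nabla\psi(g)^\top B\,\Xi_jg+C\|\Delta_jEu\|_{\ell^4}^2 .
\]
The first terms sum to $O_p(r/\sqrt n)$ by \eqref{eq:sum}. Lemma~\ref{le:qf} gives $\E_j(w^\top\tB Eu)^4\le C$ and
\[
\E_j\|\tB w\|_{\ell^4}^4\le C\sum_q\{(\tB^2)_{qq}\}^2\le C\tr\tB^4\le Cr^4 .
\]
By \eqref{eq:DF} and the Cauchy--Schwarz inequality, $\E_j\|\Delta_jEu\|_{\ell^4}^2\le Cr^2/n^2=o(1/n)$. Hence
\begin{equation}\label{eq:l4}
\max_{j<\sigma}\|g_j-g_0\|_{\ell^4}=o_p(1).
\end{equation}

\medskip\noindent\textbf{Step 3. The covariance.}
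By \eqref{eq:covqf},
\[
\E_j\qf{gg^\top}\qf{g'g'^\top}=2(y^\top y')^2+4\nu\nu'y^\top y'+(v_4-3)\sum_q(y_qy_q')^2+2v_3\sum_qy_qy_q'(\nu'y_q+\nu y_q').
\]
Average this over $j$. By \eqref{eq:nu}, the last term disappears and $\nu\nu'$ may be replaced by $\omega$. By \eqref{eq:l4}, the third term may be replaced by its initial value. Since $y^\top y'=g^\top g'-\omega+o_p(1)$, the first two terms combine into $2(g^\top g')^2-2\omega^2$. Finally, \eqref{eq:ric} gives
\[
\frac1n\sum_j(g^\top g')^2=\int_0^1\frac{(g_0^\top g_0')^2}{(1-\kappa_0t)^2}\,dt+o_p(1)=\frac{(g_0^\top g_0')^2}{1-\kappa_0}+o_p(1).
\]
So the predictable covariation of two of the martingales in \eqref{eq:split} is \eqref{eq:cov} plus $o_p(1)$. The conditional Lindeberg condition holds because $\qf{gg^\top}^2$ is uniformly integrable. These are the two hypotheses of the martingale CLT \cite[Corollary 3.1]{HH}. Applying it to linear combinations, and recalling that $\PP(\sigma=n)\to1$, completes the proof. \qed

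\begin{thebibliography}{99}

\bibitem{BY} Bai, Z. and Yao, J. (2008). Central limit theorems for eigenvalues in a spiked population model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} 447--474.

\bibitem{BSS} Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} \textbf{41} 1704--1721.

\bibitem{BGN} Benaych-Georges, F. and Nadakuditi, R. R. (2011). The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} \textbf{227} 494--521.

\bibitem{CT} Chafa\"i, D. and Tikhomirov, K. (2018). On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} \textbf{170} 847--889.

\bibitem{CM} Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. \emph{Ann. Statist.} \textbf{52} 2879--2912.

\bibitem{HH} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

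\bibitem{Jing} Jing, B., Li, W., Xie, J., Zhang, Y. and Zhou, W. (2024). On convergence rates of spiked eigenvalue estimates: a general study of global and local laws in sample covariance matrices. Manuscript, as cited in \cite{LLZ}.

\bibitem{LLZ} Li, W., Li, Z. and Zhu, J. (2024). On spiked eigenvalues of a renormalized sample covariance matrix from multi-population. arXiv:2409.08715.

\bibitem{LZ} Li, W. and Zhu, J. (2023). CLT for spiked eigenvalues of a sample covariance matrix from high-dimensional Gaussian mean mixtures. \emph{J. Multivariate Anal.} \textbf{193} 105127.

\bibitem{Lin} Lin, Z., Pan, G., Zhao, P. and Zhou, J. (2024). Asymptotic distribution of spiked eigenvalues in the large signal-plus-noise model. arXiv:2401.11672.

\bibitem{Liu} Liu, X., Liu, Y., Pan, G., Zhang, L. and Zhang, Z. (2023). Asymptotic properties of spiked eigenvalues and eigenvectors of signal-plus-noise matrices with their applications. arXiv:2310.13939.

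\bibitem{Seo} Seo, W. (2026). Asymptotics of ultra-high-dimensional generalized spiked sample covariance matrix. arXiv:2604.26178.

\bibitem{Sil} Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} \textbf{55} 331--339.

\bibitem{SC} Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} \textbf{54} 295--309.

\bibitem{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} \textbf{41} 3081--3111.

\bibitem{Tal} Talagrand, M. (1996). A new look at independence. \emph{Ann. Probab.} \textbf{24} 1--34.

\bibitem{vSW} von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} \textbf{24}.

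\bibitem{WP} Wang, L. and Paul, D. (2014). Limiting spectral distribution of renormalized separable sample covariance matrices when $p/n\to0$. \emph{J. Multivariate Anal.} \textbf{126} 25--52.

\end{thebibliography}

\end{document}
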